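\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,array}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
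\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vw}{\vec{\omega}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Exceptional sequences and Fuchsian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study exceptional sequences in the graded singularity category of a Fuchsian singularity, that is, in the derived category of an extended canonical algebra of wild weight type. These categories are never piecewise hereditary. For the weight types $(2,3,7)$, $(2,3,8)$, $(2,4,5)$ and $(3,3,4)$, the first of which gives the singularity $x^2+y^3+z^7$, we classify all exceptional sequences. Each one extends to a full one, and the full ones form a single orbit under mutations and shifts. Thus the Bondal--Polishchuk conjecture holds for these categories. Moreover, their indecomposable rigid objects are exceptional, and their presilting objects can be completed to silting objects. In the opposite direction, we disprove a conjecture of Lenzing, Meltzer and Ruan on perpendicular categories for every wild weight triple outside Arnold's list of fourteen. For infinitely many triples we construct exceptional sequences which do not extend to full ones.
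\end{abstract}

\subjclass[2020]{Primary 18G80; 16E35; 16G20; Secondary 14J17; 14H60}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of arbitrary characteristic. An object $F$ of a triangulated $k$-category is \emph{exceptional} if its graded endomorphism algebra is $k$. A sequence $(F_1,\dots,F_m)$ of such objects is \emph{exceptional} if there are no morphisms, in any degree, from $F_j$ to $F_i$ for $j>i$. It is \emph{full} if it generates the category. The braid group acts on exceptional sequences by mutations \cite{Bo}, and two basic questions arise. Does each exceptional sequence extend to a full one? Are any two full ones related by mutations and shifts?

Both answers are positive for piecewise hereditary algebras. This is due to Crawley-Boevey \cite{CB} and Ringel \cite{Ri} for hereditary algebras, and to Meltzer \cite{Me} for weighted projective lines. Kuleshov and Orlov \cite{KO} proved the same for del Pezzo surfaces. Bondal and Polishchuk \cite{BP} conjectured that the second answer is always positive, and further cases were settled in \cite{CS,IOU}. In general both answers are negative, by examples of Bondal and Kuznetsov \cite{Ku} and of Chang, Haiden and Schroll \cite{CHS}.

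In singularity theory, the categories attached to the simple, simple elliptic and cusp singularities are piecewise hereditary. The next singularities in Arnold's classification are the fourteen exceptional unimodal ones, and these are \emph{Fuchsian}. Recall that a weighted projective line $\XX$ of negative Euler characteristic defines the Fuchsian singularity $R=\bigoplus_{m\geq0}\Hom(\Oo,\tau^m\Oo)$. By Lenzing and de la Pe\~na \cite{LP}, the graded singularity category $\Tt$ of $R$ is the bounded derived category of an extended canonical algebra. For $\XX$ of weight type $(p_1,p_2,p_3)$ we say that $\Tt$ has \emph{Fuchsian type} $\langle p_1,p_2,p_3]$. The ring $R$ is then a hypersurface exactly for the triples of \emph{Arnold's list}
\begin{equation}\label{arnold}
\begin{gathered}
(2,3,7),\ (2,3,8),\ (2,3,9),\ (2,4,5),\ (2,4,6),\ (2,4,7),\ (2,5,5),\\
(2,5,6),\ (3,3,4),\ (3,3,5),\ (3,3,6),\ (3,4,4),\ (3,4,5),\ (4,4,4).
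\end{gathered}
\end{equation}

Lenzing, Meltzer and Ruan \cite{LMR} met these categories in their study of the Nakayama algebras $N_m(r)$, the quotients of the linearly oriented path algebra of type $A_m$ by the $r$-th power of the radical. For each $r\geq3$, the first algebra in this series which is not piecewise hereditary has Fuchsian type. Towards the completeness of their classification they proposed the following statement on exceptional sequences, see \cite[Section 6]{LMR}.
\begin{itemize}
\item[(F1)] If a perpendicular category in a Fuchsian singularity category is connected, then it is piecewise hereditary or again Fuchsian.
\end{itemize}

Our purpose is to find out how much of the theory of exceptional sequences survives the step from piecewise hereditary to Fuchsian categories. The main result gives a complete answer for four types. They include the three minimal wild triples $(2,3,7)$, $(2,4,5)$ and $(3,3,4)$.

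\begin{theorem}\label{main}
Let $\Tt$ have Fuchsian type $\langle2,3,7]$, $\langle2,3,8]$, $\langle2,4,5]$ or $\langle3,3,4]$.
\begin{enumerate}
\item Every exceptional sequence in $\Tt$ extends to a full exceptional sequence.
\item Any two full exceptional sequences in $\Tt$ are related by mutations and shifts.
\item Every exceptional sequence can be made strong by mutations and shifts. For every exceptional pair $(A,B)$, the space $\Hom(A,B[l])$ is nonzero for at most one $l$.
\item Every indecomposable object $G$ with $\Hom(G,G[1])=0$ is exceptional. Every presilting object is a direct summand of a silting object.
\end{enumerate}
\end{theorem}

To our knowledge, the Bondal--Polishchuk conjecture was not known for any of the fourteen singularities. By \cite{LMR}, the theorem applies to the Nakayama algebras
$$N_{12}(3),\quad N_{12}(6),\quad N_{12}(7),\quad N_{13}(3),\quad N_{13}(7),\quad N_{11}(4),\quad N_{11}(5).$$
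By \cite{KLM} it also applies to the tensor product of the path algebras of types $A_2$ and $A_6$. The completion property in (4) fails for general algebras of global dimension two \cite{LZ}.

The second result shows that this good behaviour ends as soon as $R$ is no longer a hypersurface. We write triples in increasing order, and say that one \emph{dominates} another if it is at least as large in each entry.

\begin{theorem}\label{second}
Let $\Tt$ have Fuchsian type $\langle p_1,p_2,p_3]$, where $(p_1,p_2,p_3)$ is not in Arnold's list.
\begin{enumerate}
\item There is an exceptional sequence in $\Tt$ whose perpendicular category is connected, but neither Fuchsian nor piecewise hereditary. In particular, {\rm(F1)} is false.
\item If $(p_1,p_2,p_3)$ dominates $(2,3,10)$, $(2,4,8)$, $(2,6,6)$, $(3,3,7)$ or $(3,5,5)$, then $\Tt$ contains an exceptional pair with morphisms in two different degrees.
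\item In all remaining cases $(p_1,p_2,p_3)$ dominates $(2,5,7)$, $(3,4,6)$ or $(4,4,5)$. For each triple dominating one of these three, $\Tt$ contains an exceptional sequence which is neither full nor part of a longer one.
\end{enumerate}
\end{theorem}

For example, (F1) fails for $N_{r+5}(r)$ if $r\geq10$, and for $N_{r+6}(r)$ if $r\geq9$. By Theorem \ref{second}, the conclusions of Theorem \ref{main} can hold for a weight triple only if it is in Arnold's list. We do not settle the other ten triples of the list, see Conjecture \ref{conj}. Nor do we decide (F1) for the fourteen triples.

The proof of Theorem \ref{main} compares two numbers. One is the rank $n$ of the Grothendieck group of $\Tt$. The other is the number $d$ for which $\tau^d$ agrees with the suspension, up to an involution. We construct a chain of t-structures which $\tau$ moves by one unit and the suspension moves by $d$ units (Proposition \ref{chain}). The chain filters each object. For a rigid object, the factors in a range of length less than $d-1$ have linearly independent classes. For an indecomposable object, the factors leave no gap longer than one unit. In our four cases $d\geq n+2$, so an indecomposable rigid object is confined to a short range, where second extension groups vanish (Proposition \ref{width}). This allows us to move an arbitrary exceptional sequence into such a range, and from there to reduce to Meltzer's theorem.

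Several of our tools are borrowed. The idea of studying an exceptional sequence through filtrations of a rigid object comes from \cite{KO}, and it rests on a lemma of Mukai \cite{Mu}. The reduction along Kronecker quivers follows \cite{CB,Ri}, and universal extensions are used as in \cite{HP}. Our chain is a discrete substitute for a stability condition of Gepner type, as studied in \cite{To,ALT}, but we do not need any stability condition. Formulas like those of Lemma \ref{tau} appear for unweighted curves in \cite{To,AK}.

The paper is organized as follows. Section 2 collects the known facts that we use. In Section 3 we construct the chain of t-structures. Section 4 treats rigid objects, and Section 5 contains the classification of exceptional sequences. Section 6 depends only on Section 2 and proves Theorem \ref{second}.

We write $\Hom^l(A,B)=\Hom(A,B[l])$, and $\Hom^\bullet(A,B)$ for the resulting graded vector space. The $k$-dual is denoted by $D$, the Euler form by $\chi$, and the Serre functor by $\bS=\tau[1]$. Perpendicular categories are taken with respect to $\Hom^\bullet$.

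\section{Preliminary}

\subsection{Coherent sheaves}\label{sheaves}

Let $\XX=\XX(p_1,p_2,p_3)$ be a weighted projective line \cite{GL1}, with coordinate algebra $k[x_1,x_2,x_3]/(x_1^{p_1}+x_2^{p_2}+x_3^{p_3})$. Its Picard group has generators $\vx_1,\vx_2,\vx_3$ and relations $p_1\vx_1=p_2\vx_2=p_3\vx_3=\vc$. The category $\coh\XX$ is hereditary, and its Auslander--Reiten translation is the twist by $\vw=\vc-\vx_1-\vx_2-\vx_3$. The Euler characteristic of $\XX$ is negative exactly if $\deg\vw>0$.

For $j\in\ZZ/p_i\ZZ$ let $S_{i,j}$ be the simple sheaf $\Oo(j\vx_i)/\Oo((j-1)\vx_i)$. Then $S_{i,j}(\vw)=S_{i,j-1}$, and $\Hom(\Oo,S_{i,j})\neq0$ only for $j=0$. Choose $k_i<p_i$ of these sheaves for each $i$. By \cite{GL2} their perpendicular category, on either side, is the derived category of a weighted projective line with weights $p_i-k_i$, and this identification preserves ranks.

\subsection{The singularity category}\label{sing}

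Assume $\deg\vw>0$. The Fuchsian singularity $R$ is a Gorenstein ring of dimension two with canonical module $R(1)$. Let $\Tt$ be its graded singularity category, identified with the stable category of graded maximal Cohen--Macaulay modules. It has a Serre functor, and $\tau$ is the degree shift $(1)$.

We use the following result of Lenzing and de la Pe\~na \cite[Section 3]{LP}, which is based on \cite{Or}; see also \cite[Theorem 3.5]{Le}. The residue field of $R$ is an exceptional object $E$ of $\Tt$, and there is an equivalence $E^\perp\simeq D^b(\coh\XX)$ under which the right adjoint of the inclusion sends $E$ to a line bundle. In particular, $K_0(\Tt)$ is free of rank
$$n=p_1+p_2+p_3.$$

It is convenient to pass to $\Hh={}^\perp E=\bS^{-1}(E^\perp)$. Each object $G$ of $\Tt$ lies in a triangle
\begin{equation}\label{sod}
X_G\longrightarrow G\longrightarrow V_G\otimes E\longrightarrow X_G[1],
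\end{equation}
where $X_G\in\Hh$ and $V_G$ is a graded vector space. We identify $\Hh$ with $D^b(\coh\XX)$ so that $X_{\bS^{-1}E}=\Oo$. Since $\Hom^\bullet(\bS^{-1}E,E)=k$, the triangle \eqref{sod} for $\bS^{-1}E$ is
\begin{equation}\label{ar}
\Oo\longrightarrow\bS^{-1}E\longrightarrow E\longrightarrow\Oo[1].
\end{equation}
By Serre duality $\Hom^\bullet(\bS^{-1}E,\Hh)=0$. Hence, naturally in $X\in\Hh$,
\begin{equation}\label{glue}
\Hom^\bullet(E,X)\cong\Hom^\bullet(\Oo[1],X).
\end{equation}

\subsection{Exceptional sequences}

The left mutation of an exceptional pair $(A,B)$ is the pair $(L,A)$, where $L$ is the cone of $\Hom^\bullet(A,B)\otimes A\to B$. Right mutation is its inverse. Two exceptional sequences are \emph{equivalent} if they are related by mutations of adjacent pairs and by shifts of members. In particular, two exceptional orderings of the same objects are equivalent. A sequence is \emph{strong} if all morphisms between its members have degree zero.

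We write $\bE\preceq\bF$ if $\bE$ is a subsequence of a sequence equivalent to $\bF$. Mutations can move any subsequence, unchanged, to the beginning or to the end. Therefore $\preceq$ is transitive and depends only on equivalence classes. By \cite{Bo}, a full sequence $(\bA,\bB)$ is equivalent to $(\tau\bB,\bA)$.

By \cite{Me}, each exceptional sequence in $\Hh$ extends to a full one, and all full exceptional sequences in $\Hh$ are equivalent. Fix one of them and put $E$ in front. This gives a full exceptional sequence $\bF_0$ in $\Tt$. We call an exceptional sequence $\bE$ \emph{standard} if $\bE\preceq\bF_0$.

\begin{lemma}\label{standard}
The following statements hold in $\Tt$.
\begin{enumerate}
\item An exceptional sequence with a member of the form $\tau^jE[i]$ is standard.
\item If $(\bA,\bB)$ is exceptional, then so is $(\tau\bB,\bA)$. If $(\tau\bB,\bA)$ is standard, then so is $(\bA,\bB)$.
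\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\tau\bF_0$ is equivalent to $\bF_0$, we may assume that the member is $E$. Move it to the beginning. The other members then lie in $\Hh$, and Meltzer's theorem applies.

(2) The first claim follows from Serre duality. If $(\tau\bB,\bA,\bD)$ is equivalent to $\bF_0$, then so is $(\bA,\bD,\bB)$.
\end{proof}

\subsection{Rigid objects}

An object $G$ is \emph{rigid} if $\Hom^1(G,G)=0$, and \emph{presilting} if $\Hom^l(G,G)=0$ for all $l\geq1$. A presilting object is \emph{silting} if it generates $\Tt$ as a thick subcategory. By the \emph{summands} of $G$ we mean its indecomposable direct summands, taken up to isomorphism. We say that they form an exceptional sequence if they do so in a suitable order.

\begin{lemma}\label{hered}
The summands of a presilting object of $D^b(\coh\XX)$ form an exceptional sequence.
\end{lemma}

\begin{proof}
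Write the object as $\bigoplus_iX_i[i]$ with sheaves $X_i$. Each $X_i$ is rigid, so its summands form an exceptional sequence by the Happel--Ringel lemma \cite{HR}. For $i>j$, morphisms from $X_i[i]$ to $X_j[j]$ can occur only in the positive degrees $i-j$ and $i-j+1$. Hence there are none.
\end{proof}

The next statement is a form of Mukai's lemma \cite{Mu}.

\begin{lemma}\label{mukai}
Let $A\xrightarrow{u}G\to B\to A[1]$ be a triangle with $\Hom(A,B)=0$ and $\Hom^2(B,A)=0$. If $G$ is rigid, then $A$ and $B$ are rigid.
\end{lemma}

\begin{proof}
Let $f\colon A\to A[1]$. Its composition with $B[-1]\to A$ is zero. So $u[1]f$ extends to a map $G\to G[1]$, and therefore vanishes. Then $f$ factors through a map $A\to B$, and $f=0$. The argument for $B$ is dual.
\end{proof}

An exceptional pair $(A,B)$ is called \emph{pure} if $\Hom^l(A,B)\neq0$ for at most one $l$.

\begin{lemma}\label{impure}
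If an exceptional pair $(A,B)$ is not pure, then $\langle A,B\rangle$ contains a rigid object $C$ with $\End C=k$ and $\Hom^l(C,C)\neq0$ for some $l\geq2$.
\end{lemma}

\begin{proof}
Shift $B$ so that $U=\Hom(A,B)$ is the lowest nonzero part of $\Hom^\bullet(A,B)$, and let $C$ be the cone of $U\otimes A\to B$. Then $\Hom^\bullet(B,C)=k$, and $\Hom^\bullet(A,C)$ is the part of $\Hom^\bullet(A,B)$ of positive degree. Applying $\Hom^\bullet(-,C)$ to the defining triangle, we get $\End C=k$, $\Hom^1(C,C)=0$, and $\Hom^{l+1}(C,C)=DU\otimes\Hom^l(A,B)$ for $l\geq1$.
\end{proof}

\section{A chain of t-structures}

In Sections 3, 4 and 5 we assume that $\XX$ has one of the four weight types of Theorem \ref{main}. Then $R=k[x,y,z]/(f)$ is given by the following table, see \cite{LP}. We put $d=\deg z$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
\text{weights}&(x,y,z)&\text{degrees}&f&n&d\\\hline
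(2,3,7)&(x_3,\ x_2,\ x_1)&(6,14,21)&z^2+y^3+x^7&12&21\\
(2,3,8)&(x_3^2,\ x_2,\ x_1x_3)&(6,8,15)&z^2+xy^3+x^5&13&15\\
(2,4,5)&(x_3,\ x_2^2,\ x_1x_2)&(4,10,15)&z^2+y^3+x^5y&11&15\\
(3,3,4)&(x_3,\ x_1x_2,\ x_1^3)&(3,8,12)&z^2+x^4z+y^3&10&12
\end{array}
$$
In each row we have
\begin{equation}\label{key}
d\geq n+2.
\end{equation}

We first compute $\tau$ in terms of the triangles \eqref{sod}.

\begin{lemma}\label{tau}
For $X\in\Hh$ we have $X_{\tau X}\cong X(\vw)$ and $V_{\tau X}\cong\Hom^\bullet(\Oo,X(\vw))$. Moreover, $\tau E\cong\Oo(\vw)[1]$.
\end{lemma}

\begin{proof}
The Serre functor of $\Hh$ is $\bS$ followed by the right adjoint $G\mapsto X_G$ of the inclusion. This gives the first formula. By Serre duality $\Hom^\bullet(E,\tau X)=0$, so the second formula follows from \eqref{sod} and \eqref{glue}.

For $X=\Oo$ we obtain a triangle $\Oo(\vw)\to\tau\Oo\to E[-1]\to\Oo(\vw)[1]$, whose middle map spans $\Hom(\tau\Oo,E[-1])$. On the other hand, applying $\tau$ to \eqref{ar} gives a nonzero map $\tau\Oo\to E[-1]$ with cone $\tau E$. The last formula follows.
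\end{proof}

Let $\Xx\subset\coh\XX$ be the torsion class of sheaves all of whose Harder--Narasimhan slopes are positive. Sheaves of finite length have slope $\infty$. We have
\begin{equation}\label{torsion}
\Oo(\vw)\in\Xx,\qquad\Xx(\vw)\subset\Xx,\qquad\Hom(\Xx,\Oo)=0.
\end{equation}
Let $\Hh^+$ be the extension closure of $\Xx$ and the categories $(\coh\XX)[l]$ with $l\geq1$. It is the aisle of a bounded t-structure on $\Hh$. Define
\begin{align*}
\Uu_0&=\{G\in\Tt\mid X_G\in\Hh^+,\ V_G^l=0\text{ for }l>1\},\\
\Uu_{1/2}&=\{G\in\Tt\mid X_G\in\Hh^+,\ V_G^l=0\text{ for }l>0\}.
\end{align*}
The decomposition $\Tt=\langle E,\Hh\rangle$ is a recollement. By the gluing theorem \cite[1.4.10]{BBD}, both subcategories are aisles of bounded t-structures on $\Tt$. The first is the extension closure of $\Hh^+$ and the objects $E[l]$ with $l\geq-1$. For the second one takes $l\geq0$. We define $\Uu_a$ for all $a\in\frac12\ZZ$ by the rule $\Uu_{a+1}=\tau\Uu_a$, and put
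$$\Pp(a)=\{G\in\Uu_a\mid\Hom(\Uu_{a+1/2},G)=0\},\qquad E_j=\tau^jE[-1]\quad(j\in\ZZ).$$

\begin{proposition}\label{chain}
The following statements hold for all $a\in\frac12\ZZ$ and $j\in\ZZ$.
\begin{enumerate}
\item $\Uu_{a+1/2}\subset\Uu_a$.
\item $\Uu_a[1]=\Uu_{a+d}$.
\item $\Pp(j)=\add E_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Clearly $\Uu_{1/2}\subset\Uu_0$. We check $\tau\Uu_0\subset\Uu_{1/2}$ on generators, using Lemma \ref{tau} and \eqref{torsion}. For $l\geq-1$ we have $\tau E[l]=\Oo(\vw)[l+1]\in\Hh^+$. For $X\in\Xx$ we have $X(\vw)\in\Xx$ and $\Ext^1(\Oo,X(\vw))=D\Hom(X,\Oo)=0$, so $\tau X\in\Uu_{1/2}$. For any sheaf $X$, the space $V_{\tau X}$ lives in degrees $0$ and $1$, so $\tau X[l]\in\Uu_{1/2}$ for $l\geq1$.

(2) Write $f=z^2+gz+g'$ with $g,g'\in k[x,y]$. Let $\iota$ be the graded automorphism of $R$ which fixes $x,y$ and sends $z$ to $-z-g$. A graded maximal Cohen--Macaulay module $M$ is free over $k[x,y]$, and the multiplication map gives an exact sequence
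$$0\longrightarrow(\iota^*M)(-d)\longrightarrow R\otimes_{k[x,y]}M\longrightarrow M\longrightarrow0.$$
Here the first map is $m\mapsto z\otimes m-1\otimes zm$. The middle term is projective, so $G[1]\cong\tau^d\iota^*G$ for each $G\in\Tt$. It remains to show that $\iota^*$ preserves $\Uu_0$ and $\Uu_{1/2}$.

The functor $\iota^*$ fixes the residue field $E$ and commutes with $\bS$. Hence it preserves $\Hh$ and the triangles \eqref{sod}, and it fixes $\Oo=X_{\bS^{-1}E}$. Since $\XX$ is not tubular, each autoequivalence of $\Hh$ is composed of a shift, a line bundle twist and an automorphism of $\XX$, see \cite{LM2}. One which fixes $\Oo$ therefore preserves $\coh\XX$ and slopes. Thus $\iota^*\Hh^+=\Hh^+$, as required.

(3) We may assume $j=0$. If $G\in\Pp(0)$, then $X_G\in\Hh^+$ and $\Hom(\Hh^+,X_G)=\Hom(\Hh^+,G)=0$. Hence $X_G=0$ and $G=V_G\otimes E$. Such an object lies in $\Pp(0)$ exactly if $V_G$ is concentrated in degree one.
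\end{proof}

For $G\in\Tt$ let $G_{\geq a}\to G\to G_{<a}$ be the truncation triangle for $\Uu_a$. We use $G_{>a}$, $G_{\leq a}$ and $G_{[b,a]}$ in the evident sense. The aisles are nested and the t-structures are bounded. Hence the objects $G_{\geq a}$ form a finite filtration of $G$, with factors $G_a\in\Pp(a)$. The \emph{support} of $G$ is the finite set
$$\supp G=\{a\in\tfrac12\ZZ\mid G_a\neq0\}.$$
The objects supported in a given interval are closed under extensions and direct summands. The functors $\tau$ and $[1]$ translate supports by $1$ and by $d$, respectively.

There are no nonzero maps from $\Pp(a)$ to $\Pp(b)$ for $a>b$. Together with Serre duality this gives
\begin{equation}\label{range}
\Hom^l(\Pp(a),\Pp(b))\neq0\quad\Longrightarrow\quad0\leq b-a+ld\leq d+1.
\end{equation}
We call an object \emph{narrow} if its support has diameter less than $d-1$. A sequence is narrow if the direct sum of its members is. By \eqref{range}, two objects supported in a common interval of length less than $d-1$ have morphisms only in degrees $0$ and $1$.

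A \emph{cluster} of $G$ is a maximal run of consecutive elements of $\supp G$ whose successive differences are at most $1$. By \eqref{range} we have $\Hom^1(\Pp(a),\Pp(b))=0$ for $b-a>1$. So the truncation triangle between two clusters splits, and we obtain the following.

\begin{corollary}\label{split}
Each object is the direct sum of its truncations to its clusters. In particular, an indecomposable object has only one cluster.
\end{corollary}

\section{Rigid objects}

In this section we bound the supports of rigid objects. Then we show how mutations turn a filtration of a rigid object into a direct sum decomposition.

\begin{lemma}\label{factors}
Let $G$ be rigid.
\begin{enumerate}
\item Each truncation $G_{[b,a]}$ is rigid.
\item If $G$ is narrow, then $\Hom^\bullet(G_a,G_b)=0$ for $a>b$, and $\supp G$ has at most $n$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{range}, Lemma \ref{mukai} applies to every truncation triangle.

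(2) Put $G'=G_{[b,a]}$. Since $\Hom^2$ vanishes between objects supported in $[b,a]$, the natural maps
$$\Hom^1(G',G')\longrightarrow\Hom^1(G_a,G')\longrightarrow\Hom^1(G_a,G_b)$$
are surjective. So $\Hom^1(G_a,G_b)=0$ by (1). The other degrees vanish by \eqref{range}. The matrix $(\chi(G_a,G_b))$, indexed by $\supp G$, is thus triangular. By (1) its diagonal entries are $\dim\End G_a>0$. Hence the classes of the nonzero $G_a$ are linearly independent in $K_0(\Tt)$.
\end{proof}

The next result is the key step of the paper.

\begin{proposition}\label{width}
Each cluster of a rigid object has diameter at most $n-1$, and hence at most $d-3$. In particular, every indecomposable rigid object is narrow.
\end{proposition}

\begin{proof}
Suppose that a cluster of a rigid object $G$ has more than $n$ elements, and let $a_0<\dots<a_n$ be the first $n+1$ of them. Then $a_n-a_0\leq n<d-1$ by \eqref{key}. So $G_{[a_0,a_n]}$ is narrow and rigid, and has $n+1$ nonzero factors. This contradicts Lemma \ref{factors}. Hence each cluster has at most $n$ elements, and the bound follows. The last claim uses Corollary \ref{split}.
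\end{proof}

\begin{corollary}\label{pure}
Every exceptional pair in $\Tt$ is pure.
\end{corollary}

\begin{proof}
The object $C$ of Lemma \ref{impure} would be indecomposable and rigid, but not narrow.
\end{proof}

For an exceptional sequence $\bF=(F_1,\dots,F_m)$, let $\Ff(\bF)$ be the extension closure of its members. Each $T\in\Ff(\bF)$ has a filtration with factors $F_m^{t_m},\dots,F_1^{t_1}$, where $F_m^{t_m}$ maps to $T$ and $T$ maps to $F_1^{t_1}$. The multiplicities $t_i$ are determined by the class of $T$. We consider the condition
\begin{equation}\label{star}
\Hom^l(F_i,F_j)=0\quad\text{for all }i,j\text{ and all }l\geq2.
\end{equation}
It holds for narrow sequences, and it passes to all objects of $\Ff(\bF)$.

\begin{lemma}\label{adjacent}
Suppose that $\bF$ satisfies \eqref{star} and that $\bigoplus_iF_i$ is not rigid. Then $\bF$ has an exceptional reordering with an adjacent pair $(A,B)$ such that $\Hom^1(A,B)\neq0$.
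\end{lemma}

\begin{proof}
Choose $i<j$ with $\Hom^1(F_i,F_j)\neq0$ and $j-i$ minimal. For $i\leq a<b\leq j$ with $(a,b)\neq(i,j)$, draw an arrow $a\to b$ if $\Hom^\bullet(F_a,F_b)\neq0$. These spaces live in degrees $\leq0$. We claim that there is no path from $i$ to $j$.

Otherwise a shortest path gives an exceptional sequence $(A_0,\dots,A_r)$, with $r\geq2$, having the following properties:
\begin{itemize}
\item[-] each $\Hom^\bullet(A_s,A_{s+1})$ is nonzero and lives in degrees $\leq0$;
\item[-] $\Hom^1(A_0,A_r)\neq0$;
\item[-] there are no morphisms between any other two distinct members.
\end{itemize}
Let $L$ be the cone of $\Hom^\bullet(A_{r-1},A_r)\otimes A_{r-1}\to A_r$. If $r>2$, then $\Hom^\bullet(A_s,L)=\Hom^\bullet(A_s,A_r)$ for $s<r-2$, and
$$\Hom^\bullet(A_{r-2},L)=\Hom^\bullet(A_{r-1},A_r)\otimes\Hom^\bullet(A_{r-2},A_{r-1})[1].$$
So $(A_0,\dots,A_{r-2},L)$ has the same three properties, and we may assume $r=2$. Then $\Hom^\bullet(A_0,L)$ is the cone of a map
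$$\Hom^\bullet(A_1,A_2)\otimes\Hom^\bullet(A_0,A_1)\longrightarrow\Hom^\bullet(A_0,A_2).$$
Both sides are nonzero. The source lives in degrees $\leq0$, and the target lives in degree $1$ by Corollary \ref{pure}. Hence the exceptional pair $(A_0,L)$ is not pure. This contradiction proves the claim.

Consider now the members strictly between $F_i$ and $F_j$. Move those which cannot be reached from $i$ in front of $F_i$, and move the others behind $F_j$. This only interchanges mutually orthogonal objects, and it makes $F_i$ and $F_j$ adjacent.
\end{proof}

\begin{proposition}\label{reduction}
Suppose that $\bF$ satisfies \eqref{star} and that $T\in\Ff(\bF)$ is rigid. Then the summands of $T$ form an exceptional sequence $\bE$ with $\bE\preceq\bF$.
\end{proposition}

\begin{proof}
We use induction on $\sum t_i$. Passing to a subsequence, we may assume that all $t_i$ are positive. If $\bigoplus_iF_i$ is rigid, then $T=\bigoplus_iF_i^{t_i}$ and the claim is clear. Otherwise, by Lemma \ref{adjacent} and Corollary \ref{pure}, we may assume that $\bF$ has an adjacent pair $(A,B)$ with $\Hom^\bullet(A,B)=k^e[-1]$ and $e\geq1$. Then $\langle A,B\rangle$ is the derived category of the Kronecker quiver with $e$ arrows. Its simple modules are $A$ and $B$, and its module category is $\Ff(A,B)$.

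Let $T'\in\Ff(A,B)$ be the subquotient of the filtration of $T$ which belongs to this pair. By \eqref{star} and two applications of Lemma \ref{mukai}, it is rigid. So $T'=(A')^u\oplus(B')^v$ for an exceptional pair $(A',B')$ of Kronecker modules, and this pair is equivalent to $(A,B)$, see \cite{CB}. The module $T'$ is rigid and involves both simple modules, so it is not semisimple. Therefore $u+v$ is smaller than its length.

Replace $(A,B)$ by $(A',B')$. The new sequence is equivalent to $\bF$ and satisfies \eqref{star}. Its extension closure contains $T$, with a smaller sum of multiplicities. The induction hypothesis completes the proof.
\end{proof}

\begin{corollary}\label{envelope}
Suppose that $\bF=(F_1,\dots,F_m)$ satisfies \eqref{star}.
\begin{enumerate}
\item If $T'=F_1\oplus\dots\oplus F_{m-1}$ is rigid, then there is a triangle $F_m\to F'\to(T')^e\to F_m[1]$ such that $T=T'\oplus F'$ is rigid and its summands form a sequence equivalent to $\bF$.
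\item The sequence $\bF$ is equivalent to a sequence in $\Ff(\bF)$ whose direct sum is rigid.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let the map $(T')^e\to F_m[1]$ be given by a basis of $\Hom^1(T',F_m)$. Then $\Hom^1(T',T)=0$ by construction, and $\Hom^1(F_m,T)=0$ because $\bF$ is exceptional. So $T$ is rigid. By Proposition \ref{reduction} its summands form a sequence $\bE\preceq\bF$. Both sequences generate the same subcategory, so they have the same length and are equivalent.

(2) This follows from (1) by induction on $m$.
\end{proof}

\section{Classification of exceptional sequences}

We now show that every exceptional sequence is standard. The first step moves all its members into a short range.

\begin{proposition}\label{narrow}
Every exceptional sequence in $\Tt$ is equivalent to a narrow one.
\end{proposition}

\begin{proof}
We use induction on the length $m$. The case $m=1$ is Proposition \ref{width}. By induction and Corollary \ref{envelope}(2), we may assume that $T'=F_1\oplus\dots\oplus F_{m-1}$ is rigid and supported in $(t-d+1,t]$ for some $t\in\frac12\ZZ$. Shift $F=F_m$ so that
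$$t-d+1<\min\supp F\leq t+1.$$
By \eqref{range} the sequence then satisfies \eqref{star}. Let $T=T'\oplus F'$ be the rigid object of Corollary \ref{envelope}(1). It is supported above $t-d+1$. There are no nonzero maps from $\Uu_{t+1/2}$ to $T'$ or to $T'[-1]$, and therefore $T_{>t}\cong F_{>t}$. If this object is zero, then $T$ is narrow and we are finished.

Otherwise write $T=T''\oplus C$ by Corollary \ref{split}, where $C$ belongs to the highest cluster of $T$. Let $b$ and $b'$ be the least and the greatest element of this cluster. Since $F$ has only one cluster, all of $\supp T_{>t}$ lies in $\supp C$. Put $s=\min\{t,\,b-\frac32\}$. Then
$$\supp T''\subset(t-d+1,s]\subset(s-d+1,s].$$
We claim that $C[-1]$ is also supported in $(s-d+1,s]$. First, $b-d\geq s-d+\frac32$. Secondly, Proposition \ref{width} for $T$ gives $b'-d\leq b-3$. Since $b'=\max\supp F$, the same proposition for $F$ gives $b'-d\leq t-2$. Thus $b'-d\leq s$, and the claim follows.

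The summands of $T$ form a sequence equivalent to the given one. After applying $[-1]$ to the summands of $C$, this sequence is narrow.
\end{proof}

The second step connects narrow rigid objects with the hereditary categories ${}^\perp E_j$ and $E_j^\perp$. All of these are equivalent to $D^b(\coh\XX)$.

\begin{proposition}\label{compare}
Let $T$ be narrow and rigid. Assume that for some integer $j$ one of the following conditions holds:
\begin{itemize}
\item[(a)] $j\in\supp T$;
\item[(b)] $\supp T\subset[\,j-d+\frac32,\ j-\frac32\,]$.
\end{itemize}
Then the summands of $T$ form a standard exceptional sequence.
\end{proposition}

\begin{proof}
By Lemma \ref{standard}(1) and Proposition \ref{reduction}, it suffices to find an exceptional sequence $\bF$ which contains $E_j$, satisfies \eqref{star}, and has $T\in\Ff(\bF)$.

(a) By Proposition \ref{chain}(3), the factor $T_j$ is a nonzero sum of copies of $E_j$. By Lemma \ref{factors}, the objects $T_{<j}$ and $T_{>j}$ are rigid, and hence presilting since they are narrow. The same lemma gives
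$$T_{<j}\in E_j^\perp,\qquad T_{>j}\in{}^\perp E_j,\qquad\Hom^\bullet(T_{>j},T_{<j})=0.$$
By Lemma \ref{hered} their summands form exceptional sequences $\bA$ and $\bB$. The narrow sequence $\bF=(\bA,E_j,\bB)$ has the required properties.

(b) By \eqref{range}, the space $\Hom^\bullet(T,E_j)$ lives in degree $0$, and $\Hom^\bullet(E_j,T)$ lives in degree $1$. So there is a triangle
$$X\longrightarrow T\longrightarrow E_j^{\,v}\longrightarrow X[1]$$
with $X\in{}^\perp E_j$. We have $\Hom^l(X,X)=\Hom^l(X,T)$, and an exact sequence
$$\Hom^l(T,T)\longrightarrow\Hom^l(X,T)\longrightarrow\Hom^{l+1}(E_j,T)^v.$$
The outer terms vanish for $l\geq1$, so $X$ is presilting. By Lemma \ref{hered} its summands form an exceptional sequence $\bB$. The triangle also shows that $\Hom^l(E_j,X)=0$ for $l\geq2$. Hence we can take $\bF=(E_j,\bB)$.
\end{proof}

We can now prove the main result of this section.

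\begin{theorem}\label{allstandard}
Every exceptional sequence in $\Tt$ is standard.
\end{theorem}

\begin{proof}
By Proposition \ref{narrow} and Corollary \ref{envelope}(2), we may assume that the direct sum $T$ of the sequence is rigid and supported in an interval $(t-d+1,t]$. If $\supp T$ contains an integer, then Proposition \ref{compare}(a) applies. So assume $\supp T\subset\frac12+\ZZ$.

The interval contains $d-1$ elements of $\frac12+\ZZ$. By Lemma \ref{factors} and \eqref{key}, at most $n\leq d-2$ of them lie in $\supp T$. Let $j-\frac12$ be one which does not. Then $\supp T$ misses $[j-1,j]$. By Corollary \ref{split} we get $T=A\oplus B$, with $\supp A\leq j-\frac32$ and $\supp B\geq j+\frac12$. Lemma \ref{factors} gives $\Hom^\bullet(B,A)=0$. So the sequence can be reordered as $(\bA,\bB)$, where $\bA$ and $\bB$ consist of the summands of $A$ and of $B$.

By Lemma \ref{standard}(2) it is enough to show that $(\tau\bB[-1],\bA)$ is standard. From $t-d+1<j-\frac12\leq t$ we obtain
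$$\supp A>j-d+\tfrac12,\qquad j-d+\tfrac32\leq\supp\tau B[-1]<j-\tfrac12.$$
Both supports lie in $\frac12+\ZZ$, so both lie in $[\,j-d+\frac32,\ j-\frac32\,]$. By Corollary \ref{envelope}(2), the sequence $(\tau\bB[-1],\bA)$ is equivalent to one whose direct sum is rigid and supported in this interval. That sequence is standard by Proposition \ref{compare}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{allstandard}, each exceptional sequence is a subsequence of a sequence equivalent to $\bF_0$. This gives (1) and (2). A narrow sequence with rigid direct sum is strong. So (3) follows from Proposition \ref{narrow} and Corollaries \ref{envelope} and \ref{pure}.

For (4), let $C$ be a rigid object with one cluster. Its support has diameter at most $d-3$. If the support contains no integer, then condition (b) of Proposition \ref{compare} holds with $j=\max\supp C+\frac32$. In either case the summands of $C$ form an exceptional sequence. In particular, indecomposable rigid objects are exceptional.

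Now let $T$ be presilting. Write $T=C_1\oplus\dots\oplus C_r$ according to its clusters, in increasing order. For $i>j$, the space $\Hom^l(C_i,C_j)$ vanishes for $l\leq0$ by \eqref{range}, and for $l\geq1$ by assumption. So the summands of $T$ form an exceptional sequence $\bE$. Extend it to a full sequence $(\bE,D_1,\dots,D_s)$. Then $T\oplus\bigoplus_iD_i[l_i]$ is silting for $0\ll l_1\ll\dots\ll l_s$.
\end{proof}

\begin{remark}
Over the complex numbers, the four categories of Theorem \ref{main} are the derived Fukaya--Seidel categories of the singularities $E_{12}$, $E_{13}$, $Z_{11}$ and $Q_{10}$, respectively \cite{FU,HS}. In these terms, the theorem says that up to shifts every exceptional object is a Lefschetz thimble, and every full exceptional sequence comes from a distinguished system of vanishing paths.
\end{remark}

\section{Perpendicular categories beyond Arnold's list}

In this section $(p_1,p_2,p_3)$ is a triple of negative Euler characteristic which is not in the list \eqref{arnold}. By inspection, it dominates one of the eight triples $\mathbf q$ in the following table. The other columns are explained below.
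$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
\mathbf q&\text{shape}&\XX'&L&L'&\text{position}\\\hline
(2,3,10)&\mathrm{I}&(2,3,5)&\Oo&\Oo(-\vx_3)&L'=L(6\vw)\\
(2,4,8)&\mathrm{I}&(2,4,3)&\Oo&\Oo(-\vx_3)&L'=L(4\vw)\\
(3,3,7)&\mathrm{I}&(3,3,2)&\Oo&\Oo(-\vx_3)&L'=L(3\vw)\\
(2,6,6)&\mathrm{II}&(2,5,3)&\Oo(-\vx_2)&\Oo(-\vx_3)&L'=L(4\vw)\\
(3,5,5)&\mathrm{III}&(2,4,3)&\Oo(-\vx_2)&\Oo(-\vx_1)&L'=L(3\vw)\\\hline
(2,5,7)&\mathrm{II}&(2,4,4)&\Oo(-\vx_2)&\Oo(-\vx_3)&\text{different tubes}\\
(3,4,6)&\mathrm{II}&(3,3,3)&\Oo(-\vx_2)&\Oo(-\vx_3)&\text{different tubes}\\
(4,4,5)&\mathrm{III}&(3,3,3)&\Oo(-\vx_2)&\Oo(-\vx_1)&\text{different tubes}
\end{array}
$$
Here $\XX'$ is a weighted projective line of the indicated type, and $L,L'$ are line bundles on $\XX'$. The last column is a direct computation in the Picard group of $\XX'$. In the last three rows $\XX'$ is tubular, and $L,L'$ have the same slope but lie in different Auslander--Reiten orbits.

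By \eqref{glue}, the object $E$ is attached to $\Hh$ along one line bundle. We first find an exceptional object which is attached to a smaller weighted projective line along two.

\begin{proposition}\label{two}
Suppose that $(p_1,p_2,p_3)$ dominates $\mathbf q$. Then $\Tt$ has a full exceptional sequence $(G,\bF',\bD)$ such that $\Hh'=\langle\bF'\rangle$ is equivalent to $D^b(\coh\XX')$ and, naturally in $Y\in\Hh'$,
$$\Hom^\bullet(G,Y)\cong\Hom^\bullet((L\oplus L')[1],Y).$$
\end{proposition}

\begin{proof}
The only property of $E$ that we use is \eqref{glue}. By Section \ref{sheaves} we may therefore replace $\Hh$ by a perpendicular category of simple sheaves which contains $\Oo$, and assume that $\XX$ has type $\mathbf q$.

Choose intervals of integers $J_1,J_2,J_3$ according to the shape, as in the next table. Let $\Vv$ be generated by $E$ and the sheaves $S_{i,j}$ with $j\in J_i$. These objects form an exceptional sequence. The only morphisms between distinct members are
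$$\Hom^1(E,S_{i,0})=k\qquad\text{and}\qquad\Hom^1(S_{i,j},S_{i,j-1})=k.$$
So $\Vv$ is the derived category of the quiver $Q$ with these objects as vertices and with arrows $E\to S_{i,0}$ and $S_{i,j}\to S_{i,j-1}$. The given objects are its simple representations. The quiver $Q$ is Dynkin. Let $G$ be the indecomposable representation which has dimension $2$ at $E$, and the following dimensions at the $S_{i,j}$, listed for decreasing $j$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c|c|c}
\text{shape}&J_1&J_2&J_3&Q&i=1&i=2&i=3\\\hline
\mathrm{I}&\emptyset&\emptyset&[-2,2]&E_6&&&1,2,3,2,1\\
\mathrm{II}&\emptyset&\{0\}&[-1,1]&D_5&&1&1,2,1\\
\mathrm{III}&\{0\}&\{0\}&[-1,0]&D_5&1&1&1,0
\end{array}
$$
By Section \ref{sheaves}, the category $\Hh'={}^\perp\Vv\subset\Hh$ is equivalent to $D^b(\coh\XX')$. Since $G$ belongs to a full exceptional sequence of $\Vv$, we obtain a full sequence $(G,\bF',\bD)$ by mutations. It remains to compute $\pi G$, where $\pi\colon\Tt\to\Hh'$ is left adjoint to the inclusion.

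For nonempty $J_i$ write $J_i=[a_i,b_i]$. By Serre duality, $\pi S_{i,j}=0$ whenever $j-1\in J_i$. So the restriction of $\pi$ to $\Vv$ factors through the quotient by the simple objects $S_{i,j}$ with $a_i<j\leq b_i$. This quotient is the derived category of the star with arrows $E\to S_{i,a_i}$. The image of a representation of $Q$ is obtained by composing its maps along the paths from $E$ to $S_{i,a_i}$. For $G$ this gives one linear form on $k^2$ in shape I, and two in shapes II and III. Since $G$ is rigid, its orbit is dense, and so these forms are linearly independent.

Let $G^{(i)}$ be the indecomposable representation whose support is the path from $E$ to $S_{i,a_i}$. We have shown that in the quotient, and hence after applying $\pi$, the object $G$ becomes isomorphic to
$$E\oplus G^{(3)}\ \ (\text{shape I}),\qquad G^{(2)}\oplus G^{(3)}\ \ (\text{shape II}),\qquad G^{(1)}\oplus G^{(2)}\ \ (\text{shape III}).$$
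The object $G^{(i)}$ is the nonsplit extension of $E$ by the sheaf $\Oo/\Oo((a_i-1)\vx_i)$. By \eqref{glue} we get
$$\pi E=\pi\Oo[1],\qquad\pi G^{(i)}=\pi\Oo((a_i-1)\vx_i)[1].$$

Put $L_0=\Oo(\sum_i(b_i+1)\vx_i)$, where the sum runs over the nonempty $J_i$, and put $L_i=L_0(-(|J_i|+1)\vx_i)$. These line bundles lie in $\Hh'$. They contain $\Oo$ and $\Oo((a_i-1)\vx_i)$, respectively, with quotients killed by $\pi$. Hence $\pi E=L_0[1]$ and $\pi G^{(i)}=L_i[1]$. No line bundle strictly between $L_i$ and $L_0$ lies in $\Hh'$. So if we take $L_0$ as the structure sheaf of $\XX'$, then $L_i$ becomes $\Oo(-\vx_i)$. This gives $\pi G=(L\oplus L')[1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $G$ and $\Hh'$ be as in Proposition \ref{two}. For any exceptional sequence $\bE$ in $\Hh'$, the sequence $(G,\bE)$ is the beginning of a full one by \cite{Me}. So $\langle G,\bE\rangle$ is the right perpendicular category of an exceptional sequence in $\Tt$. The examples below have Grothendieck groups of rank two or three, which is too small for a Fuchsian category. We distinguish two cases, which prove (2) and (3), and together prove (1).

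\emph{Case 1: one of the first five rows.} The Auslander--Reiten quiver of vector bundles on $\XX'$ is $\ZZ\Delta$ for an extended Dynkin diagram $\Delta$, see \cite{GL1}. For the weights $\{2,3,5\}$, $\{2,3,4\}$ and $\{2,3,3\}$, the orbit of $L$ is the end of an arm of $\Delta$ along which the ranks are $1,2,\dots,w$, with $w=6$, $4$ and $3$, respectively. By the table, $L'=L(j\vw)$ with $2\leq j\leq w$.

Follow the sectional path from $L'$ along this arm to the bundle $Y$ of rank $j$. A second sectional path leads from $Y$ back along the arm to $L'(-(j-1)\vw)=L(\vw)$. Compositions along sectional paths are nonzero. Hence
$$\Hom(L',Y)\neq0\qquad\text{and}\qquad\Ext^1(L,Y)=D\Hom(Y,L(\vw))\neq0.$$
Like every indecomposable bundle on $\XX'$, the bundle $Y$ is exceptional. So $(G,Y)$ is an exceptional pair with morphisms in degrees $1$ and $2$. By Lemma \ref{impure}, the connected category $\langle G,Y\rangle$ contains an indecomposable object with a nonzero self-extension of degree at least two. Therefore it is not piecewise hereditary.

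\emph{Case 2: one of the last three rows.} By \cite{LM1}, there is an autoequivalence of $D^b(\coh\XX')$ which maps the semistable bundles of the slope of $L$ onto the sheaves of finite length. It takes $L$ and $L'$ to simple sheaves $S$ and $S'$ at distinct points $\lambda$ and $\mu$. We change the identification of $\Hh'$ accordingly.

Choose a line bundle $N$ with $\Ext^1(S,N)\neq0$ and $\Ext^1(S',N)\neq0$. The category $\Kk=\langle N,N(\vc)\rangle$ is equivalent to $D^b(\coh\mathbb P^1)$. The left adjoint of its inclusion sends $S$ and $S'$ to the skyscraper sheaves $k_\lambda$ and $k_\mu$. Thus
$$\Hom^\bullet(G,Y)\cong\Hom^\bullet((k_\lambda\oplus k_\mu)[1],Y)\qquad(Y\in\Kk).$$
The connected category $\Bb=\langle G,\Kk\rangle$ has the tilting object $G[-2]\oplus N\oplus N(\vc)$. It is the category of the example of Bondal and Kuznetsov \cite{Ku}, whose argument we recall in the present terms.

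Define $P$ by the triangle $k_\lambda\to P\to G\to k_\lambda[1]$, where the last map corresponds to the projection onto $k_\lambda[1]$. Then $\Hom^\bullet(P,Y)\cong\Hom^\bullet(k_\mu[1],Y)$ for $Y\in\Kk$. In particular $\Hom^\bullet(P,k_\lambda)=0$, and so
$$\Hom^\bullet(P,P)=\Hom^\bullet(P,G)=\Hom^\bullet(G,G)=k.$$
Write a class in $K_0(\Bb)$ as $\xi=u[G]+\eta$, where $\eta\in K_0(\Kk)$ has rank $r$. Then
$$\chi(\xi,\xi)=(u+r)^2\qquad\text{and}\qquad\chi(P,\xi)=u+r.$$
Hence $\Bb\cap P^\perp$ contains no exceptional object, although its Grothendieck group has rank two.

A piecewise hereditary category with a tilting object is the derived category of a hereditary algebra or of a weighted projective line \cite{Ha}. There every exceptional object extends to a full sequence \cite{CB,Me}. So $\Bb$ is not piecewise hereditary.

Finally, let $(G,N,N(\vc),\bD')$ be a full exceptional sequence in $\Tt$. Then $(P,\bD')$ is exceptional of length $n-2$. If it were part of a longer sequence, we could move it to the end and would find an exceptional object in $\Bb\cap P^\perp$. This is impossible, and the proof is complete.
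\end{proof}

For the ten remaining triples of Arnold's list, the inequality \eqref{key} fails, where $2d$ is the degree of the defining equation. Our counting argument then gives no bound on the support of a rigid object. On the other hand, the constructions of this section start to work exactly where the list ends. This suggests the following.

\begin{conjecture}\label{conj}
Statements {\rm(1)--(3)} of Theorem \ref{main} hold for all fourteen triples of Arnold's list.
\end{conjecture}

\end{document}
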